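\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\od}{\mathrm{od}}
\newcommand{\rd}{\mathrm{red}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Bose glass--superfluid transition]{A Bose glass--superfluid transition for quantum rotors in a quasiperiodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

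\begin{abstract}
We consider the quantum rotor model of interacting bosons on $\Z^d$ in an external potential. For $d\geq2$ we prove long-range order in the ground state above an explicit coupling, which depends neither on the potential nor on the density. For the quasiperiodic sawtooth potential with Diophantine frequency and small coupling, we prove that the ground state is a Bose glass for every chemical potential and every phase: it is compressible and gapless, and its correlations decay exponentially. The model therefore has a Bose glass--superfluid transition in each dimension $d\geq2$. The proofs rest on a correlation inequality, by which a potential can only increase phase coherence, and on a convergent normal form that needs no spectral gap.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the quantum rotor (or Josephson junction array) Hamiltonian
\begin{equation}\label{model}
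H_L(a)=\sum_{x\in\Lambda}(n_x-a_x)^2-\varepsilon\sum_{\langle x,y\rangle}\cos(\varphi_x-\varphi_y)
\end{equation}
on $L^2((\R/2\pi\Z)^\Lambda)$. Here $\Lambda=\{-L+1,\dots,L\}^d$ with $L\geq2$, the second sum runs over nearest-neighbor bonds with periodic boundary conditions, and $\varepsilon>0$ is the coupling. The operator $n_x=-i\partial/\partial\varphi_x$ counts the bosons at $x$ relative to a large background, and the total charge $N=\sum_xn_x$ is conserved. The real numbers $a_x$, called \emph{offsets}, combine the chemical potential and the external potential. Our main example is the monotone quasiperiodic (sawtooth) potential
\begin{equation}\label{saw}
a_x=\mu+\{\theta+x\cdot\omega\}-\tfrac12 ,
\end{equation}
where $\{\cdot\}$ is the fractional part, $\mu\in\R$ is the chemical potential and $\theta\in\R$ is the phase. The frequency $\omega\in\R^d$ is assumed to be Diophantine: for some $\gamma,\tau>0$,
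\begin{equation}\label{DC}
\|x\cdot\omega\|_\T\geq\gamma|x|^{-\tau},\qquad x\in\Z^d\setminus\{0\}.
\end{equation}
We write $\|t\|_\T=\dist(t,\Z)$ and use the $\ell^1$ distance on $\Z^d$.

By a \emph{ground state} we mean a normalized eigenvector $\Psi$ for the lowest eigenvalue $E$ of $H_L(a)$ that is also an eigenvector of $N$. With $\langle O\rangle_\Psi=\langle\Psi,O\Psi\rangle$, its \emph{condensate fraction} and its \emph{local superfluid susceptibility} are
\begin{align*}
M(\Psi)&=\frac1{|\Lambda|^2}\sum_{x,y\in\Lambda}\langle\cos(\varphi_x-\varphi_y)\rangle_\Psi,\\
\chi(\Psi)&=\frac1{|\Lambda|}\sum_{x\in\Lambda}\chi_x,\qquad
\chi_x=\int_0^\infty\big\langle\cos\varphi_x\,e^{-t(H_L(a)-E)}\cos\varphi_x\big\rangle_\Psi\,dt\in[0,\infty].
\end{align*}

The Hamiltonian \eqref{model} with disordered offsets is a standard model of the dirty boson problem \cite{FWGF89,WM08}. Fisher, Weichman, Grinstein and Fisher \cite{FWGF89} predicted three phases at zero temperature; see \cite{GS88} for $d=1$. The \emph{superfluid} has long-range order. The \emph{Mott insulator} has a gap and is incompressible, which means that its density is locally constant in $\mu$. The \emph{Bose glass} is an insulator as well, but it is compressible and gapless, and its superfluid susceptibility is infinite. Experiments with cold atoms often use quasiperiodic potentials in place of random ones \cite{Fal07}, and the transition between the superfluid and the Bose glass has been observed in a two-dimensional optical quasicrystal \cite{Yu24}.

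Each side of this transition lies outside the reach of the usual rigorous methods. Reflection positivity, the standard route to long-range order, needs particle--hole symmetry and invariance under lattice reflections, and a disordered potential destroys both. Perturbation theory for insulating ground states needs a spectral gap, which a Bose glass does not have. One is thus left with a basic question: is there an interacting lattice model in dimension $d\geq2$ for which both phases can be proved to occur? The next two theorems give a positive answer.

Put $\lambda(k)=2\sum_{i=1}^d(1-\cos k_i)$ and
\[
I_{d,L}=\frac1{|\Lambda|}\sum_{k\in\frac\pi L\Lambda\setminus\{0\}}\lambda(k)^{-1/2},\qquad
I_d=\lim_{L\to\infty}I_{d,L}=\int_{[-\pi,\pi]^d}\lambda(k)^{-1/2}\frac{dk}{(2\pi)^d}.
\]
The constant $I_d$ is finite for $d\geq2$.

\begin{thm}[Superfluid]\label{SF}
Let $d\geq2$. For every $a\in\R^\Lambda$ and every $q\in\Z$, the normalized lowest eigenvector $\Psi$ of $H_L(a)$ in the sector $N=q$ satisfies
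\[
M(\Psi)\geq1-I_{d,L}\,\varepsilon^{-1/2}.
\]
In particular, for $\varepsilon>I_d^2$ all ground states have long-range order, uniformly in the offsets.
\end{thm}

\begin{thm}[Bose glass]\label{BG}
Let $d\geq1$, assume \eqref{saw} and \eqref{DC}, and let $\Psi_L$ be any ground state of $H_L(a)$.
\begin{itemize}
\item[(1)] For all $\varepsilon>0$ and all $\mu,\theta$, the density $\langle N\rangle_{\Psi_L}/|\Lambda|$ tends to $\mu$ as $L\to\infty$.
\end{itemize}
Moreover, for each $\rho>0$ there are $\varepsilon_0,C>0$, depending only on $d,\gamma,\tau,\rho$, such that the following hold for $\varepsilon\leq\varepsilon_0$ and all $\mu,\theta$.
\begin{itemize}
\item[(2)] Let $O_1,O_2$ be operators of norm at most $1$, supported in connected sets $X_1,X_2$ whose distance from $\Z^d\setminus\Lambda$ exceeds $3\sqrt L$. Then
\begin{equation}\label{cluster}
\big|\langle O_1O_2\rangle_{\Psi_L}-\langle O_1\rangle_{\Psi_L}\langle O_2\rangle_{\Psi_L}\big|
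\leq C^{|X_1|+|X_2|}\big(e^{-\rho\dist(X_1,X_2)}+e^{-\rho\sqrt L}\big).
\end{equation}
In particular, $M(\Psi_L)\to0$.
\item[(3)] We have $\chi(\Psi_L)\to\infty$. The difference of the two lowest eigenvalues of $H_L(a)$, counted with multiplicity, tends to $0$.
\item[(4)] If $\mu+\theta\notin\Z+\omega\cdot\Z^d$, then $\langle O\rangle_{\Psi_L}$ converges for every bounded local operator $O$. The limit does not depend on the choice of the $\Psi_L$.
\end{itemize}
\end{thm}

Thus, for $d\geq2$ and any fixed $\mu$ and $\theta$, the model \eqref{model}--\eqref{DC} is a Bose glass for $\varepsilon\leq\varepsilon_0$ and a superfluid for $\varepsilon>I_d^2$. By (1), its compressibility equals $1$ at every coupling, so no Mott phase lies in between.

\begin{rem}
Theorem \ref{SF} covers constant offsets at any density, and every realization of random offsets of any strength. It follows from Proposition \ref{comp}, which shows that the phase correlations are smallest at $a=0$. That proposition also holds for Gibbs states. Hence the low-temperature long-range order in $d\geq3$, proved for $a=0$ in \cite{PK87}, extends to all offsets.
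\end{rem}

\begin{rem}
We use the word superfluid in the sense of off-diagonal long-range order, and we do not estimate the stiffness. We do not show that a single critical coupling separates the two regimes. The proof of Theorem \ref{BG} uses the exact shape and the unit height of the sawtooth.
\end{rem}

We now describe earlier work. Long-range order for hard-core bosons at half filling goes back to \cite{DLS78,KLS88}. For rotors with $a=0$, see \cite{PK87,WPS16}. The closest earlier transition is that of \cite{ALSSY04}, between a condensate and a Mott insulator, for hard-core bosons at half filling in a staggered potential. These results use reflection positivity. Condensation in the dilute hard-sphere gas without disorder is the subject of the recent preprint \cite{OAI26}. On the insulating side, gapped Mott phases were constructed in \cite{FFU06}, and Klein and Perez \cite{KP92} proved exponential decay for disordered rotors without offsets. For bosons in a random potential, see \cite{SW16} on the Tonks--Girardeau gas, which reduces to free fermions, and \cite{BKPS26} on the Kac--Luttinger model.

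The results closest to Theorem \ref{BG} are due to Mastropietro \cite{Mas17,Mas21}. He proved exponential decay of ground state correlations for weakly interacting fermions in a strong quasiperiodic potential, on $\Z$ and on $\Z^d$, by a fermionic renormalization group. He assumes a Diophantine condition on the chemical potential as well as on the frequency. Theorem \ref{BG} treats strongly interacting bosons and excludes no value of $\mu$ or $\theta$. In this respect it is a many-body analogue of the uniform localization known for one particle in a monotone potential \cite{Cra83,BLS83,JK19}. We know of no earlier proof of a Bose glass--superfluid transition in a lattice model with $d\geq2$.

The proofs have four main ingredients.
\begin{itemize}
\item[(1)] \textbf{Comparison with zero offsets.} We apply Ginibre's duplication \cite{Gin70} to two \emph{different} copies of the model, one with offsets $a$ and one without. The sum and the difference of the charges then see the same offsets. As in Lieb's spin reflection positivity \cite{Lie89}, the product of the two ground states becomes a positive semidefinite matrix (cf.\ Proposition \ref{comp}). Griffiths inequalities for rotors with $a=0$ are proved in operator form in \cite{Miy16}. An analogous inequality for shifted lattice Gaussians is due to Regev and Stephens-Davidowitz \cite{RS17}, and mean-field theory predicts that offsets favor order \cite{GMST00}.

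\item[(2)] \textbf{A normal form without a gap.} We use local unitary conjugations of the kind developed for gapped systems \cite{DFFR96,BHM10,DS17}. As in \cite{Mas17,Mas21}, the Diophantine condition keeps the sites with a small gap far apart. A connected set then has at most two configurations of low energy, and we decouple both from the others. The one term that is linear in the error is controlled by distributing each energy denominator over the excited sites (cf.\ Lemma \ref{linear}).

\item[(3)] \textbf{Exact cancellation of self-energies.} The conjugations produce terms that could close the gap at a nearly degenerate site. Reflection through that site, combined with charge conjugation, reverses their sign. We choose the resonance thresholds so that the whole construction respects this local symmetry. The dangerous terms then cancel in pairs (cf.\ Lemmas \ref{thr}, \ref{mirror} and \ref{split}).

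\item[(4)] \textbf{Ground states via a one-site reset.} The cancellation fails near the boundary of $\Lambda$. We compare a ground state with the state in which one site has been reset to its classical value. A maximum principle then determines every ground state in the bulk (cf.\ Lemma \ref{reset}); see \cite{Yar05} for uniqueness in the gapped case.
\end{itemize}

\noindent\textbf{Organization of the paper.} In \S\ref{pre} we fix notation and recall the infrared bound and a commutator estimate. Theorem \ref{SF} is proved in \S\ref{lro}. The resonant sites are analyzed in \S\ref{res}, and the normal form is constructed in \S\ref{nf}. Theorem \ref{BG} is proved in \S\ref{glass}.

\section{Preliminaries}\label{pre}
\subsection{Charge basis and gauge transformations}\label{basis}
For a finite set $X$, the Fourier basis $|\eta\rangle$, $\eta\in\Z^X$, identifies the Hilbert space of $X$ with $\cH_X=\ell^2(\Z^X)$. In this basis $n_x|\eta\rangle=\eta_x|\eta\rangle$, and $e^{i\varphi_x}$ raises $\eta_x$ by one. We identify an operator on $\cH_X$ with its tensor product with the identity on the other sites.

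For $k\in\Z^\Lambda$, the unitary $e^{ik\cdot\varphi}$ conjugates $H_L(a)$ to $H_L(a+k)$. This \emph{gauge transformation} preserves supports of operators, fixes all functions of $\varphi$, and shifts $N$ by a constant.

In \S\ref{lro} we allow the more general operator
\begin{equation}\label{gen}
H(a)=\mathcal Q(n-a)-\sum_{b=\{x,y\}}J_b\cos(\varphi_x-\varphi_y).
\end{equation}
Here $b$ runs over the edges of a finite connected graph on $\Lambda$, all $J_b$ are positive, and $\mathcal Q$ is a positive definite quadratic form on $\R^\Lambda$. The operator $H(a)$ has compact resolvent. Its off-diagonal entries in the charge basis are nonpositive, and it is irreducible in each sector $N=q$. By the Perron--Frobenius theorem, its lowest eigenvalue in that sector is simple, with a normalized eigenvector $\psi_{a,q}$ whose coefficients in the sector are all positive.

The operator $H(0)$ is a Schr\"odinger operator on a torus, so its ground state is unique and is a positive function of $\varphi$. This function is invariant under simultaneous rotation of all angles, and hence equals $\psi_{0,0}$.

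\subsection{Infrared bound at zero offsets}
Long-range order for $a=0$ is known; see \cite[Theorem 3.3]{WPS16}. We recall the argument in order to fix the constant.

\begin{prop}\label{IR}
The ground state of $H_L(0)$ satisfies $M(\psi_{0,0})\geq1-I_{d,L}\,\varepsilon^{-1/2}$.
\end{prop}
\begin{proof}
The Gaussian domination bound of \cite{FSS76} says that, for any finite compactly supported measure $\nu$ on $\R^m$, the integral
\[
\int\exp\Big(-\sum_{\langle x,y\rangle}\|s_x-u_x-s_y+u_y\|^2\Big)\prod_{x\in\Lambda}d\nu(s_x),\qquad u_x\in\R^m,
\]
is maximal at $u=0$. For $u\in\R^\Lambda$ put
\[
H_u=\sum_xn_x^2+\frac\varepsilon2\sum_{\langle x,y\rangle}|e^{i\varphi_x}-u_x-e^{i\varphi_y}+u_y|^2.
\]
Applying the bound to the Trotter approximations gives $\Tr e^{-\beta H_u}\leq\Tr e^{-\beta H_0}$. Letting $\beta\to\infty$, we see that the lowest eigenvalue of $H_u$ is minimal at $u=0$. Note that $H_0$ and $H=H_L(0)$ differ by a constant.

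Let $u$ be a real normalized eigenvector of the graph Laplacian of the torus, with eigenvalue $\lambda>0$, and let $F=\sum_xu_x\cos\varphi_x$. Then $H_{su}=H_0-\varepsilon\lambda sF+\frac12\varepsilon\lambda s^2$. In the state $\psi_{0,0}$ we have $\langle F\rangle=0$, and second order perturbation theory gives $\langle F(H-E)^{-1}F\rangle\leq(2\varepsilon\lambda)^{-1}$. Also
\[
\langle F(H-E)F\rangle=\sum_xu_x^2\langle\sin^2\varphi_x\rangle=\tfrac12 .
\]
By the Cauchy--Schwarz inequality, $\langle F^2\rangle\leq\frac12(\varepsilon\lambda)^{-1/2}$. The sum of $\langle F^2\rangle$ over an orthonormal eigenbasis is $\sum_x\langle\cos^2\varphi_x\rangle=|\Lambda|/2$, and the constant eigenvector contributes $|\Lambda|M(\psi_{0,0})/2$. The claim follows.
\end{proof}

\subsection{Interactions and commutators}
For an operator $O$ on $\cH_X$ with matrix entries $O(\xi,\eta)$, we write $\|O\|_\op$ for the operator norm and
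\[
\|O\|=\max\Big\{\sup_\eta\sum_\xi|O(\xi,\eta)|,\ \sup_\xi\sum_\eta|O(\xi,\eta)|\Big\}
\]
for the Schur norm. The Schur norm is submultiplicative, is unchanged by tensoring with the identity, and dominates $\|O\|_\op$.

From now on $X,Y,Z$ denote finite, nonempty, connected subsets of $\Z^d$. An \emph{interaction} is a family $\Phi=(\Phi_X)$ of bounded operators $\Phi_X$ on $\cH_X$. For $\kappa\geq0$ we set
\[
\|\Phi\|_\kappa=\sup_x\sum_{X\ni x}e^{\kappa|X|}\|\Phi_X\|,\qquad
\Phi^\Lambda=\sum_{X\subset\Lambda}\Phi_X .
\]
The commutator of two interactions is defined by
\[
(\ad_A\Phi)_Z=[A,\Phi]_Z=\sum_{X\cup Y=Z,\ X\cap Y\neq\emptyset}[A_X,\Phi_Y].
\]
Then $[A,\Phi]^\Lambda=[A^\Lambda,\Phi^\Lambda]$ and $\|\Phi^\Lambda\|\leq|\Lambda|\|\Phi\|_0$. Estimates of the following type are standard; see for example \cite{ADHH17}.

\begin{lem}\label{comm}
For $0<s\leq\kappa$ and $k\geq1$,
\[
\|\ad_A^k\Phi\|_{\kappa-s}\leq k!\,\big(4\|A\|_\kappa/s\big)^k\|\Phi\|_\kappa.
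\]
The same holds if $\|\cdot\|_\kappa$ is defined with operator norms.
\end{lem}
\begin{proof}
A point $x\in X\cup Y$ lies in $X$ or in $Y$. So, for $\kappa'\geq0$,
\[
\sum_{Z\ni x}e^{\kappa'|Z|}\|[A,\Phi]_Z\|\leq2\|\Phi\|_{\kappa'}\sum_{X\ni x}|X|e^{\kappa'|X|}\|A_X\|+2\|A\|_{\kappa'}\sum_{Y\ni x}|Y|e^{\kappa'|Y|}\|\Phi_Y\|.
\]
Since $|X|\leq e^{u|X|}/(eu)$ for $u>0$, this is at most $\frac4{eu}\|A\|_{\kappa'+u}\|\Phi\|_{\kappa'+u}$. Apply this $k$ times with $u=s/k$, and use $(k/e)^k\leq k!$.
\end{proof}

\section{Long-range order}\label{lro}
Theorem \ref{SF} is an immediate consequence of Proposition \ref{IR} and the following inequality.

\begin{prop}[Comparison with zero offsets]\label{comp}
For the operator \eqref{gen}, all $a\in\R^\Lambda$, all $q\in\Z$ and all $x,y\in\Lambda$,
\[
\langle\cos(\varphi_x-\varphi_y)\rangle_{\psi_{a,q}}\geq\langle\cos(\varphi_x-\varphi_y)\rangle_{\psi_{0,0}}.
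\]
The same inequality holds between the Gibbs states of $H(a)$ and $H(0)$ at any common inverse temperature $\beta>0$.
\end{prop}

\begin{proof}
Define a linear isometry $\mathcal J$ from $\cH_\Lambda\otimes\cH_\Lambda$ into the Hilbert--Schmidt operators on $\cH_\Lambda$ by
\[
\mathcal J\big(|\eta\rangle\otimes|\eta'\rangle\big)=|\eta+\eta'\rangle\langle\eta-\eta'|.
\]

\noindent\textbf{Step 1: the doubled Hamiltonian.} For two sites $x,y$ put $T=e^{i(\varphi_x-\varphi_y)}$, $C=\cos(\varphi_x-\varphi_y)$ and $S=\sin(\varphi_x-\varphi_y)$. Let $\Gamma=\mathcal J\psi$. On basis vectors one checks that
\[
\mathcal J(T\otimes1)\psi=T\Gamma T^*,\qquad\mathcal J(1\otimes T)\psi=T\Gamma T,
\]
and the same holds with $T$ and $T^*$ exchanged. Hence
\begin{equation}\label{CS}
\mathcal J(C\otimes1+1\otimes C)\psi=2C\Gamma C,\qquad
\mathcal J(C\otimes1-1\otimes C)\psi=2S\Gamma S.
\end{equation}
The parallelogram law gives
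\[
\mathcal Q(\eta-a)+\mathcal Q(\eta')=\tfrac12\mathcal Q(\eta+\eta'-a)+\tfrac12\mathcal Q(\eta-\eta'-a).
\]
Put $K=\frac12\mathcal Q(n-a)$, and let $C_b$ be the cosine belonging to the edge $b$. Then $\mathcal J$ intertwines $\mathbb H=H(a)\otimes1+1\otimes H(0)$ with the map
\[
\Gamma\mapsto K\Gamma+\Gamma K-2\sum_bJ_bC_b\Gamma C_b.
\]
The Dyson series in the bounded hopping terms now reads
\begin{equation}\label{dyson}
\mathcal Je^{-t\mathbb H}\psi=\sum_{k\geq0}\sum_{b_1,\dots,b_k}\prod_{i=1}^k(2J_{b_i})\int_{t_i\geq0,\ t_0+\dots+t_k=t}B\,\Gamma B^*\,dt_1\cdots dt_k,
\end{equation}
where $B=e^{-t_0K}C_{b_1}e^{-t_1K}\cdots C_{b_k}e^{-t_kK}$. In particular, the left side is positive semidefinite whenever $\Gamma$ is.

\smallskip
\noindent\textbf{Step 2: ground states.} Choose $\eta$ with total charge $q$, and let $\psi=|\eta\rangle\otimes|0\rangle$. Then $\mathcal J\psi=|\eta\rangle\langle\eta|\geq0$. By \S\ref{basis}, the vector $e^{-t\mathbb H}\psi$, once normalized, converges to $\psi_{a,q}\otimes\psi_{0,0}$ as $t\to\infty$. Therefore $\Gamma_\infty=\mathcal J(\psi_{a,q}\otimes\psi_{0,0})$ is positive semidefinite. By \eqref{CS},
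\[
\langle C\rangle_{\psi_{a,q}}-\langle C\rangle_{\psi_{0,0}}=2\Tr(\Gamma_\infty S\Gamma_\infty S)=2\Tr\big((\Gamma_\infty^{1/2}S\Gamma_\infty^{1/2})^2\big)\geq0.
\]

\noindent\textbf{Step 3: Gibbs states.} We must show that $\Tr\big((C\otimes1-1\otimes C)e^{-\beta\mathbb H}\big)\geq0$. The range of $\mathcal J$ is spanned by the $|\xi\rangle\langle\xi'|$ with $\xi\equiv\xi'\pmod2$. The orthogonal projection onto it is the average of the maps $\Gamma\mapsto\pi_F\Gamma\pi_F$ over $F\subset\Lambda$, where $\pi_F=\prod_{z\in F}(-1)^{n_z}$. By \eqref{CS} and \eqref{dyson}, our trace is a superposition, with positive weights, of the traces of the maps
\[
\Gamma\mapsto(\pi_FSB)\,\Gamma\,(\pi_FSB)^*.
\]
Such a map has trace $|\Tr(\pi_FSB)|^2\geq0$. The expansion converges in trace norm, because H\"older's inequality bounds the trace norm of $B$ by $\Tr e^{-\beta K}$.
\end{proof}

\section{Analysis of resonant sites}\label{res}
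In the rest of the paper we assume \eqref{saw} and \eqref{DC}. After a gauge transformation that does not depend on $L$, we may take
\begin{equation}\label{lin}
a_x=\vartheta+x\cdot\omega,\qquad\vartheta=\mu+\theta-\tfrac12 .
\end{equation}
No constant below depends on $\vartheta$.

Let $r_x$ be an integer nearest to $a_x$, and let $m_x\in\frac12+\Z$ be a half-integer nearest to $a_x$. Thus $r_x\in\{m_x\pm\frac12\}$. Put
\begin{gather*}
g_x=|a_x-m_x|=\|\mu+\theta+x\cdot\omega\|_\T,\qquad\sigma_x=\operatorname{sign}(n_x-m_x),\\
h_x=(n_x-a_x)^2-(r_x-a_x)^2,\qquad h_X=\sum_{x\in X}h_x .
\end{gather*}
We also regard $h_x$ and $h_X$ as functions of the charge configuration. On the two charges $m_x\pm\frac12$ the function $h_x$ takes the values $0$ and $2g_x\leq1$. On all other charges it is at least $1$. By \eqref{DC},
\begin{equation}\label{sep}
g_x+g_y\geq\gamma|x-y|^{-\tau},\qquad x\neq y.
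\end{equation}

\subsection{Choice of thresholds}
Let $p=\tau+d+1$, and fix $\gamma_0>0$ with $8\gamma_0\sum_{z\neq0}|z|^{-d-1}<\gamma$. Since $\gamma\leq\frac12$, we have $\gamma_0<\gamma/16\leq1/32$.

\begin{lem}\label{thr}
There is a non-increasing sequence $(\delta_k)_{k\geq1}$ such that
\begin{align}
&\tfrac12\gamma_0(2k)^{-p}\leq\delta_k\leq\gamma_0k^{-p},\label{thr1}\\
&\big|\|z\cdot\omega\|_\T-\delta_l\big|\geq\delta_k\quad\text{whenever }l\leq k\text{ and }0<|z|\leq k.\label{thr2}
\end{align}
\end{lem}
\begin{proof}
For $i\geq0$ let $\gamma_i=\gamma_02^{-pi}$. If $z\neq0$ and $\|z\cdot\omega\|_\T<2\gamma_i$, then $|z|^{-\tau}<2\gamma_i/\gamma$. So the intervals of radius $\gamma_0|z|^{-p}$ around these numbers $\|z\cdot\omega\|_\T$ have total length at most
\[
\frac{4\gamma_0\gamma_i}\gamma\sum_{z\neq0}|z|^{-d-1}<\frac{\gamma_i}2.
\]
Choose $\bar\delta_i\in[\gamma_i/2,\gamma_i]$ outside their union. Then
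\[
\big|\|z\cdot\omega\|_\T-\bar\delta_i\big|\geq\min\{\gamma_i,\gamma_0|z|^{-p}\}\qquad\text{for all }z\neq0.
\]
Set $\delta_k=\bar\delta_i$ for $2^{i-1}<k\leq2^i$. This sequence is non-increasing and satisfies \eqref{thr1}. If $l\leq k$, $0<|z|\leq k$ and $2^{i-1}<l\leq2^i$, then $\delta_k\leq\delta_l\leq\gamma_i$ and $\delta_k\leq\gamma_0|z|^{-p}$. This gives \eqref{thr2}.
\end{proof}

\subsection{Low configurations}
\begin{defn}
A site $x\in X$ is \textbf{resonant in $X$} if $g_x<\delta_{|X|}$. A configuration $\eta\in\Z^X$ is \textbf{low} if $\eta_x\in\{m_x\pm\frac12\}$ at the resonant sites and $\eta_y=r_y$ at all other sites. We write $\cL_X$ for the set of low configurations, $P_X$ for the projection onto their span, and $Q_X=1-P_X$.
\end{defn}

\begin{lem}\label{low}
\leavevmode
\begin{itemize}
\item[(1)] At most one site is resonant in $X$. Thus $\cL_X$ has at most two elements, and their total charges differ.
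\item[(2)] If $\eta\in\cL_X$ and $\xi\in\Z^X\setminus\cL_X$, then $h_X(\eta)<2\delta_{|X|}\leq h_X(\xi)$ and
\begin{equation}\label{den}
h_X(\xi)-h_X(\eta)\geq\tfrac12h_X(\xi)\geq\delta_{|X|}.
\end{equation}
\item[(3)] If $Y\subset X$ and $\eta\in\cL_X$, then $\eta|_Y\in\cL_Y$.
\end{itemize}
\end{lem}
\begin{proof}
Write $\delta=\delta_{|X|}$. If no site is resonant, then $h_X(\eta)=0$ and $h_X(\xi)\geq2\delta$. Suppose that $x$ is resonant. Any other $y\in X$ has $|x-y|<|X|$, so \eqref{sep} and \eqref{thr1} give $g_y\geq3\delta$. This proves (1). In this case $h_X(\eta)\leq2g_x<2\delta$ and $h_X(\xi)\geq\min\{6\delta,1\}\geq4\delta$, which proves (2). By (2), $\cL_X=\{h_X<2\delta_{|X|}\}$. Since $h_Y\leq h_X$ and $\delta_{|X|}\leq\delta_{|Y|}$, we obtain (3).
\end{proof}

\subsection{Mirror symmetry}
For $x\in\Z^d$ write $y^x=2x-y$ and $Y^x=2x-Y$. Define a bijection $W_x:\Z^Y\to\Z^{Y^x}$ by
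\[
(W_x\eta)_{y^x}=2m_x-\eta_y ,
\]
and use the same letter for the induced unitary $\cH_Y\to\cH_{Y^x}$.

\begin{lem}\label{mirror}
Let $x$ be resonant in $X$, and let $Y\subset X$.
\begin{itemize}
\item[(1)] If $\xi,\eta\in\Z^Y$ have the same total charge, then
\[
h_{Y^x}(W_x\xi)-h_{Y^x}(W_x\eta)=h_Y(\xi)-h_Y(\eta).
\]
\item[(2)] A site $y$ is resonant in $Y$ if and only if $y^x$ is resonant in $Y^x$. In that case $W_x\sigma_yW_x^*=-\sigma_{y^x}$.
\item[(3)] $W_x\cL_Y=\cL_{Y^x}$.
\end{itemize}
\end{lem}
\begin{proof}
Let $t=a_x-m_x$, so that $|t|<\delta_{|X|}$. By \eqref{lin},
\begin{equation}\label{refl}
a_{y^x}=2m_x-(a_y-2t).
\end{equation}
Hence $(W_x\eta)_{y^x}-a_{y^x}=-(\eta_y-a_y+2t)$, and $h_{Y^x}(W_x\eta)-h_Y(\eta)$ equals $4t\sum_y\eta_y$ plus a constant. This proves (1).

If $x\in Y$, then $x$ is resonant in both $Y$ and $Y^x$, and $W_x$ reflects $\eta_x$ about $m_x$. Now let $y\in Y$ and $z=y-x\neq0$. Then
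\[
g_y=\|z\cdot\omega+t\|_\T,\qquad g_{y^x}=\|z\cdot\omega-t\|_\T.
\]
Both numbers differ from $\|z\cdot\omega\|_\T$ by less than $\delta_{|X|}$. By \eqref{thr2} they lie strictly on the same side of $\delta_{|Y|}$. This is the first claim in (2).

If $y$ is resonant in $Y$, then $|a_y-2t-m_y|<3/32$. So \eqref{refl} gives $m_{y^x}=2m_x-m_y$, which completes (2). Finally, the segment from $a_y-2t$ to $a_y$ has center $m_x+z\cdot\omega$ and radius $|t|<\|z\cdot\omega\|_\T$, so it contains no half-integer. Hence \eqref{refl} gives $r_{y^x}=2m_x-r_y$, and (3) follows.
\end{proof}

\begin{defn}
An interaction $\Phi$ is \textbf{admissible} if each $\Phi_Y$ conserves the total charge, and
\[
W_x\Phi_YW_x^*=\Phi_{Y^x}\quad\text{whenever $Y\subset X$ and $x$ is resonant in $X$.}
\]
It is \textbf{reduced} if $\Phi_X=Q_X\Phi_XQ_X$ for all $X$. It is \textbf{off-diagonal} if $P_X\Phi_XP_X=Q_X\Phi_XQ_X=0$ for all $X$.
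\end{defn}

Sums, limits and commutators of admissible interactions are admissible. For commutators, note that $[A,\Phi]_Z$ involves only subsets of $Z$. The hopping interaction $V$, given by $V_{\{y,z\}}=-\varepsilon\cos(\varphi_y-\varphi_z)$ on nearest-neighbor pairs and by $0$ otherwise, is admissible.

\subsection{Splitting of an interaction}
Let $\Phi$ be admissible with self-adjoint terms. By Lemma \ref{low}(1) and charge conservation, $P_X\Phi_XP_X$ is diagonal. So there are unique real numbers $e_X,c_X$ with
\[
P_X\Phi_XP_X=(e_X+c_X\sigma_x)P_X,
\]
where $x$ is the resonant site of $X$. If $X$ has no resonant site, the term $c_X\sigma_x$ is absent. We obtain
\begin{equation}\label{dec}
\Phi_X=e_X+c_X\sigma_x+\Phi^\od_X+\Phi^\rd_X,
\end{equation}
where
\[
\Phi_X^\od=P_X\Phi_XQ_X+Q_X\Phi_XP_X,\qquad\Phi_X^\rd=Q_X(\Phi_X-e_X-c_X\sigma_x)Q_X.
\]
We call $c_X\sigma_x$ the \textbf{self-energy} term.

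\begin{lem}\label{split}
The interactions $\Phi^\od$ and $\Phi^\rd$ are admissible. We have $|e_X|+|c_X|\leq\|\Phi_X\|$, $\|\Phi^\rd_X\|\leq2\|\Phi_X\|$ and
\begin{equation}\label{odnorm}
\|\Phi_X^\od\|=\max_{\eta\in\cL_X}\big\|Q_X\Phi_X|\eta\rangle\big\|_{\ell^1}\leq\|\Phi_X\|.
\end{equation}
If $x$ is resonant in $X$, then it is resonant in $X^x$, and
\begin{equation}\label{cancel}
c_{X^x}=-c_X.
\end{equation}
\end{lem}
\begin{proof}
The numbers $e_X\pm c_X$ are diagonal entries of $\Phi_X$, which gives the first two bounds. By charge conservation, each row of $Q_X\Phi_XP_X$ has at most one nonzero entry. This gives \eqref{odnorm}.

Let $x$ be resonant in $X$ and let $Y\subset X$. Conjugate the identity defining $e_Y$ and $c_Y$ by $W_x$. By Lemma \ref{mirror}(2) and (3), we get $e_{Y^x}=e_Y$ and $c_{Y^x}=-c_Y$. Thus $W_x$ maps each term of \eqref{dec} for $Y$ to the corresponding term for $Y^x$. This proves admissibility, and the case $Y=X$ gives \eqref{cancel}.
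\end{proof}

\section{Normal form}\label{nf}
We now remove the off-diagonal terms by an iteration. The construction is carried out on $\Z^d$ and does not depend on $L$. We shall use the weighted norm
\[
\|\Phi\|^*_\kappa=\sup_x\sum_{X\ni x}|X|\,\delta_{|X|}^{-1}e^{\kappa|X|}\|\Phi_X\|.
\]
By \eqref{thr1} there is $K_0=K_0(d,\gamma,\tau)$ such that
\begin{equation}\label{star}
\|\Phi\|^*_{\kappa-s}\leq K_0s^{-p-1}\|\Phi\|_\kappa,\qquad0<s\leq\kappa.
\end{equation}

\subsection{One step of the iteration}\label{step}
Let $D$ and $R$ be admissible and self-adjoint, with $D$ reduced and $R$ off-diagonal. Define the \textbf{generator} $A$ of $R$ by
\[
A_X(\xi,\eta)=\frac{R_X(\xi,\eta)}{h_X(\xi)-h_X(\eta)}
\]
if exactly one of $\xi,\eta$ is low, and by $0$ otherwise. Then $A_X^*=-A_X$, and $\|A_X\|\leq\delta_{|X|}^{-1}\|R_X\|$ by \eqref{den}. By Lemma \ref{mirror}(1) and (3), $A$ is admissible.

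The operator $A_X$ maps $\cH_X$ into the domain of $h_X$, and $[h_X,A_X]=R_X$ is bounded. Hence $A^\Lambda$ is bounded in the graph norm of $h_\Lambda$, and
\[
e^{A^\Lambda}h_\Lambda e^{-A^\Lambda}=h_\Lambda-\int_0^1e^{tA^\Lambda}R^\Lambda e^{-tA^\Lambda}\,dt.
\]
Expanding the exponentials, we find
\begin{equation}\label{conj}
e^{A^\Lambda}(h_\Lambda+D^\Lambda+R^\Lambda)e^{-A^\Lambda}=h_\Lambda+D^\Lambda+\Phi^\Lambda,
\end{equation}
where
\begin{equation}\label{Phi}
\Phi=[A,D]+G,\qquad G=\sum_{k\geq2}\frac1{k!}\ad_A^kD+\sum_{k\geq1}\frac k{(k+1)!}\ad_A^kR.
\end{equation}
The term $G$ is of second order in $R$, but $[A,D]$ is of first order. The next lemma bounds the off-diagonal part of $[A,D]$ with no small divisor attached to $R$. Its proof is postponed to \S\ref{pflinear}.

\begin{lem}\label{linear}
For every $\kappa\geq0$ we have $\|[A,D]^\od\|_\kappa\leq8\|D\|_\kappa^*\|R\|_\kappa$.
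\end{lem}

\subsection{Convergence}
Since $V$ has no diagonal entries, $V=D_0+R_0$ with $D_0=V^\rd$ and $R_0=V^\od$. Given $D_j$ and $R_j$, let $A_j$, $G_j$ and $\Phi_j$ be as in \S\ref{step}, and set
\[
D_{j+1}=D_j+\Phi_j^\rd,\qquad R_{j+1}=\Phi_j^\od.
\]
Let $\rho$ be as in Theorem \ref{BG}. From now on we fix $\kappa=8\rho$ and put
\begin{gather*}
\kappa_j=\kappa+\frac2{j+1},\qquad s_j=\frac{\kappa_j-\kappa_{j+1}}2=\frac1{(j+1)(j+2)},\\
\varepsilon_1=\|V\|_{\kappa_0}=2de^{2\kappa_0}\varepsilon,\qquad b_j=4K_0s_j^{-p-2}2^{-j}\varepsilon_1,\qquad b=\sum_{j\geq0}b_j.
\end{gather*}
Since $s_j^{-1}$ grows polynomially, there is $\varepsilon_0=\varepsilon_0(d,\gamma,\tau,\rho)>0$ such that for $\varepsilon\leq\varepsilon_0$,
\begin{gather}
\varepsilon_1\leq\tfrac14,\qquad b\leq\tfrac1{32}e^{-\kappa_0},\label{sm1}\\
2b_j^2+2b_j2^{-j}\varepsilon_1\leq2^{-j-2}\varepsilon_1\quad\text{for all }j\geq0,\label{sm2}\\
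2K_0s_0^{-p-1}\varepsilon_1+4K_0\sum_{j\geq0}s_{j+1}^{-p-1}b_j\leq\tfrac1{32}.\label{sm3}
\end{gather}
This is the constant $\varepsilon_0$ of Theorem \ref{BG}.

\begin{prop}\label{iter}
Let $\varepsilon\leq\varepsilon_0$. For all $j\geq0$ the interactions $D_j,R_j,A_j,\Phi_j$ are well defined and admissible, and
\begin{equation}\label{ind}
\|R_j\|_{\kappa_j}\leq2^{-j}\varepsilon_1,\qquad\|A_j\|_{\kappa_j-s_j}\leq\tfrac14b_js_j,\qquad\|\Phi_j\|_{\kappa_{j+1}}\leq2b_j.
\end{equation}
The $D_j$ converge in $\|\cdot\|_\kappa^*$ to a self-adjoint reduced interaction $D$ with $\|D\|_\kappa^*\leq1/32$.
\end{prop}
\begin{proof}
We have $\|R_0\|_{\kappa_0}\leq\varepsilon_1$ and $\|D_0\|_{\kappa_0}\leq2\varepsilon_1$. Suppose that the bound on $R_j$ holds, and that the bound on $\Phi_i$ holds for all $i<j$. By Lemma \ref{split}, $\|D_{i+1}-D_i\|_{\kappa_{i+1}}\leq4b_i$ for $i<j$. So \eqref{star}, \eqref{sm1} and \eqref{sm3} give
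\begin{equation}\label{Dj}
\|D_j\|_{\kappa_j}\leq2\varepsilon_1+4b\leq1,\qquad\|D_j\|^*_{\kappa_{j+1}}\leq\tfrac1{32}.
\end{equation}
By \eqref{star} again, $\|A_j\|_{\kappa_j-s_j}\leq\|R_j\|^*_{\kappa_j-s_j}\leq\frac14b_js_j$. Lemma \ref{comm} now yields, for any interaction $F$,
\begin{equation}\label{adj}
\|\ad_{A_j}^kF\|_{\kappa_{j+1}}\leq k!\,b_j^k\|F\|_{\kappa_j}.
\end{equation}
Thus the series in \eqref{Phi} converge, and
\[
\|[A_j,D_j]\|_{\kappa_{j+1}}\leq b_j,\qquad
\|G_j\|_{\kappa_{j+1}}\leq2b_j^2+2b_j2^{-j}\varepsilon_1\leq\min\{b_j,2^{-j-2}\varepsilon_1\},
\]
by \eqref{sm1} and \eqref{sm2}. This proves the bound on $\Phi_j$. By Lemma \ref{linear}, \eqref{odnorm} and \eqref{Dj},
\[
\|R_{j+1}\|_{\kappa_{j+1}}\leq\tfrac8{32}2^{-j}\varepsilon_1+2^{-j-2}\varepsilon_1=2^{-j-1}\varepsilon_1.
\]
The interaction $\Phi_j$ is self-adjoint and admissible, so $D_{j+1}$ and $R_{j+1}$ are too, by Lemma \ref{split}. This closes the induction. The last claim follows from \eqref{star} and \eqref{sm3}.
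\end{proof}

By \eqref{adj}, $\|e^{\ad_{A_j}}F-F\|_{\kappa_{j+1}}\leq2b_j\|F\|_{\kappa_j}$. Hence the limit
\[
\cU_jF=\lim_{J\to\infty}e^{\ad_{A_J}}\cdots e^{\ad_{A_j}}F
\]
exists in $\|\cdot\|_\kappa$, and
\begin{equation}\label{Uj}
\|\cU_jF-F\|_\kappa\leq(e^{2b}-1)\|F\|_{\kappa_j}\leq4b\|F\|_{\kappa_j},\qquad\|\cU_jF\|_\kappa\leq2\|F\|_{\kappa_j}.
\end{equation}
These bounds also hold with operator norms. Moreover, $(\cU_jF)_Z=0$ unless $Z$ contains a set $X$ with $F_X\neq0$.

In particular, regard a bounded operator $O$ on $\cH_X$ as an interaction with a single term. Then all terms of $\cU_0O$ are indexed by sets containing $X$, so
\begin{equation}\label{UO}
\sum_Ze^{\kappa|Z|}\|(\cU_0O)_Z\|_\op\leq2e^{\kappa_0|X|}\|O\|_\op.
\end{equation}

\subsection{Proof of Lemma \ref{linear}}\label{pflinear}
For $y\in X$ put
\[
w_X(y)=2\sum_{\eta\in\cL_X}\ \sum_{\xi\notin\cL_X}|R_X(\xi,\eta)|\,\frac{h_y(\xi_y)}{h_X(\xi)}.
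\]
Since $\cL_X$ has at most two elements,
\begin{equation}\label{w}
\sum_{y\in X}w_X(y)\leq4\|R_X\|.
\end{equation}

Let $X\cap Y\neq\emptyset$, $Z=X\cup Y$ and $\eta\in\cL_Z$. By Lemma \ref{low}(3), the restrictions of $\eta$ to $X$ and to $Y$ are low. Thus $D_Y|\eta\rangle=0$, and
\[
[A_X,D_Y]|\eta\rangle=-\sum_{\xi\notin\cL_X}A_X(\xi,\eta|_X)\,D_Y|\eta^\xi\rangle,
\]
where $\eta^\xi$ equals $\xi$ on $X$ and $\eta$ elsewhere. The vector $D_Y|\eta^\xi\rangle$ vanishes unless $\eta^\xi|_Y\notin\cL_Y$. In that case \eqref{den}, applied to $Y$, gives
\[
\delta_{|Y|}\leq h_Y(\eta^\xi)-h_Y(\eta)\leq\sum_{y\in X\cap Y}h_y(\xi_y).
\]
So in all cases
\[
\big\|D_Y|\eta^\xi\rangle\big\|_{\ell^1}\leq\delta_{|Y|}^{-1}\|D_Y\|\sum_{y\in X\cap Y}h_y(\xi_y).
\]
Also $|A_X(\xi,\eta|_X)|\leq2|R_X(\xi,\eta|_X)|/h_X(\xi)$ by \eqref{den}. Together with \eqref{odnorm}, these bounds yield
\[
\|[A,D]^\od_Z\|\leq\sum_{X\cup Y=Z}\delta_{|Y|}^{-1}\|D_Y\|\sum_{y\in X\cap Y}w_X(y).
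\]
Multiply by $e^{\kappa|Z|}\leq e^{\kappa|X|}e^{\kappa|Y|}$ and sum over $Z\ni x$. By \eqref{w}, the pairs with $x\in X$ contribute at most
\[
\sum_{X\ni x}e^{\kappa|X|}\sum_{y\in X}w_X(y)\sum_{Y\ni y}\delta_{|Y|}^{-1}e^{\kappa|Y|}\|D_Y\|\leq4\|R\|_\kappa\|D\|_\kappa^*.
\]
The pairs with $x\in Y$ contribute at most
\[
\sum_{Y\ni x}\delta_{|Y|}^{-1}e^{\kappa|Y|}\|D_Y\|\sum_{y\in Y}\sum_{X\ni y}4e^{\kappa|X|}\|R_X\|\leq4\|R\|_\kappa\|D\|^*_\kappa.
\]
Adding the two contributions proves the lemma. \qed

\section{Bose glass}\label{glass}
Until the last step of \S\ref{pfBG} we assume $\varepsilon\leq\varepsilon_0$. Constants $C$, and the meaning of ``$L$ large'', depend only on $d,\gamma,\tau,\rho$. We put
\[
\ell=\sqrt L,\qquad\Lambda_i=\{x:\dist(x,\Z^d\setminus\Lambda)>i\ell\},\quad i=1,2,3.
\]

\subsection{Normal form in finite volume}
By \eqref{ind}, the unitaries $e^{A_J^\Lambda}\cdots e^{A_0^\Lambda}$ converge in norm to a unitary $U$. It satisfies $UF^\Lambda U^*=(\cU_0F)^\Lambda$.

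\begin{prop}\label{fv}
We have
\[
\widetilde H:=UH_L(a)U^*=\mathrm{const}+h_\Lambda+D^\Lambda+B'+B'',
\]
where $B'$ and $B''$ are bounded and self-adjoint, $B'$ is supported in $\Lambda\setminus\Lambda_1$, and
\[
\|B''\|_\op\leq CL^de^{-\kappa\ell/2}.
\]
\end{prop}
\begin{proof}
Write $H_L(a)=\mathrm{const}+h_\Lambda+V^\Lambda+V_{\rm per}$, where $V_{\rm per}$ consists of the bonds that join opposite faces of $\Lambda$. Apply \eqref{conj}, and split $\Phi_j$ as in \eqref{dec}. Let $x$ be resonant in $X\subset\Lambda$. If also $X^x\subset\Lambda$, then by \eqref{cancel} the self-energy terms of $X$ and $X^x$ cancel; if $X^x=X$, the term vanishes. Hence
\[
e^{A_j^\Lambda}(h_\Lambda+D_j^\Lambda+R_j^\Lambda)e^{-A_j^\Lambda}=\mathrm{const}+h_\Lambda+D_{j+1}^\Lambda+R_{j+1}^\Lambda+B_j^\Lambda,
\]
where the interaction $B_j$ consists of the self-energy terms of $\Phi_j$ with $X\subset\Lambda$ and $X^x\not\subset\Lambda$. We have $\|B_j\|_{\kappa_{j+1}}\leq2b_j$, and the constant is at most $2b_j|\Lambda|$ in absolute value. We iterate this identity. All the bounded terms converge in norm, so
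\begin{equation}\label{bd}
\widetilde H=\mathrm{const}+h_\Lambda+D^\Lambda+\sum_{j\geq0}(\cU_{j+1}B_j)^\Lambda+UV_{\rm per}U^*.
\end{equation}

If $(B_j)_X\neq0$, then the connected set $X^x$ contains $x$ and a point outside $\Lambda$. So $\dist(x,\Z^d\setminus\Lambda)<|X|$. It follows that, when $(\cU_{j+1}B_j)_Z\neq0$, every point of $Z$ is within distance $2|Z|$ of $\Z^d\setminus\Lambda$. Such a set meets $\Lambda_1$ only if $|Z|>\ell/2$. By \eqref{Uj}, the terms of the sum in \eqref{bd} that meet $\Lambda_1$ have total norm at most $4b|\Lambda|e^{-\kappa\ell/2}$.

Similarly, let $y$ lie on a face of $\Lambda$. By \eqref{UO}, the operator $Ue^{i\varphi_y}U^*$ is within $Ce^{-\kappa\ell/2}$ of an operator supported in $\Lambda\setminus\Lambda_1$. Each of the at most $d|\Lambda|$ terms of $UV_{\rm per}U^*$ is $-\varepsilon$ times the real part of the product of one such operator and the adjoint of another. This gives the required decomposition.
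\end{proof}

\subsection{Ground states in the bulk}
Let $\widetilde\Psi=U\Psi_L$, and write $\langle\cdot\rangle$ for the expectation in $\widetilde\Psi$. For $x\in\Lambda$ define
\begin{gather*}
u_x=\min\{1,\langle h_x\rangle\},\qquad\zeta_x=e^{-\kappa\dist(x,\Z^d\setminus\Lambda_1)}+4\|B''\|_\op,\\
\Theta_x=\sum_{x\in X\subset\Lambda}\delta_{|X|}^{-1}\|D_X\|\sum_{y\in X}u_y+2\|B''\|_\op.
\end{gather*}
By Lemma \ref{low}(2) we have $Q_X\leq h_X/(2\delta_{|X|})$. Since also $Q_X\leq1\leq1/(2\delta_{|X|})$ and $D$ is reduced,
\begin{equation}\label{rel}
\pm D_X\leq\|D_X\|Q_X,\qquad\langle Q_X\rangle\leq\frac1{2\delta_{|X|}}\sum_{y\in X}u_y.
\end{equation}

\begin{lem}\label{reset}
For $x\in\Lambda_1$ we have $\langle h_x\rangle\leq\Theta_x\leq\zeta_x$.
\end{lem}
\begin{proof}
Let $\mathbb E_x$ be the partial expectation in the vector $|r_x\rangle$ at the site $x$. It is a positive unital map, and it fixes all operators that act trivially at $x$. The functional $\langle\mathbb E_x(\cdot)\rangle$ is the mixed state obtained from $\widetilde\Psi$ by resetting $x$ to $|r_x\rangle$. It has finite energy, and this energy is at least that of $\widetilde\Psi$. Since $\mathbb E_xh_x=0$ and $\mathbb E_xB'=B'$, we get
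\[
\langle h_x\rangle\leq\sum_{x\in X\subset\Lambda}\langle\mathbb E_xD_X-D_X\rangle+2\|B''\|_\op.
\]
Resetting $x$ maps low configurations to low configurations, so $\mathbb E_xQ_X\leq Q_X$. Therefore $\pm\mathbb E_xD_X\leq\|D_X\|Q_X$, and \eqref{rel} gives $\langle h_x\rangle\leq\Theta_x$.

Let $\alpha=\max_{y\in\Lambda}u_y/\zeta_y$. If $x,y\in X$, then $\zeta_y\leq e^{\kappa|X|}\zeta_x$. Hence
\[
\Theta_x\leq\alpha\|D\|_\kappa^*\zeta_x+\tfrac12\zeta_x\leq\tfrac12(\alpha+1)\zeta_x.
\]
We have $u_y\leq\Theta_y$ on $\Lambda_1$, and $u_y\leq1\leq\zeta_y$ on $\Lambda\setminus\Lambda_1$. Thus $\alpha\leq\max\{1,\frac12(\alpha+1)\}$. This forces $\alpha\leq1$, and so $\Theta_x\leq\zeta_x$.
\end{proof}

Recall that $\kappa=8\rho$. By Proposition \ref{fv},
\begin{equation}\label{zeta}
\zeta_x\leq CL^de^{-4\rho\ell},\qquad x\in\Lambda_2.
\end{equation}
Let $x_0$ be a site at which $g_x$ is minimal over $\Lambda$.

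\begin{prop}\label{prod}
For $L$ large there is a unit vector $\Psi'$ such that $\|\widetilde\Psi-\Psi'\|\leq2e^{-\rho\ell}$ and $n_x\Psi'=r_x\Psi'$ for all $x\in\Lambda_2\setminus\{x_0\}$.
\end{prop}
\begin{proof}
Let $\Pi$ be the projection onto the vectors with the last property. By \eqref{sep}, $2g_x\geq\gamma(2dL)^{-\tau}$ for $x\in\Lambda\setminus\{x_0\}$. We also have
\begin{equation}\label{flip}
2g_x\mathbf 1_{\{n_x\neq r_x\}}\leq h_x.
\end{equation}
So Lemma \ref{reset} and \eqref{zeta} give $\|(1-\Pi)\widetilde\Psi\|^2\leq CL^{2d+\tau}e^{-4\rho\ell}\leq e^{-2\rho\ell}$. Take $\Psi'=\Pi\widetilde\Psi/\|\Pi\widetilde\Psi\|$.
\end{proof}

\subsection{Proof of Theorem \ref{BG}}\label{pfBG}
\leavevmode

\smallskip
\noindent\textbf{Proof of (2).} By enlarging $C$, we may assume that $L$ is large and that $\Delta=\dist(X_1,X_2)\geq1$. Put $r=\min\{\ell,(\Delta-1)/2\}$, and let $X_i'$ be the set of sites within distance $r$ of $X_i$. Since $X_i\subset\Lambda_3$, the sets $X_1'$ and $X_2'$ are disjoint subsets of $\Lambda_2$. Let
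\[
O_i'=\sum_{Z\subset X_i'}(\cU_0O_i)_Z.
\]
A connected set that contains $X_i$ and leaves $X_i'$ has more than $r$ points. So \eqref{UO} gives
\[
\|O_i'\|_\op\leq2e^{\kappa_0|X_i|},\qquad\|UO_iU^*-O_i'\|_\op\leq2e^{\kappa_0|X_i|}e^{-\kappa r}.
\]
One of the sets $X_i'$ does not contain $x_0$. By Proposition \ref{prod}, $\Psi'$ is the tensor product of a basis vector on that set and a vector on its complement. Hence
\[
\langle O_1'O_2'\rangle_{\Psi'}=\langle O_1'\rangle_{\Psi'}\langle O_2'\rangle_{\Psi'}.
\]
Replacing $\Psi'$ by $\widetilde\Psi$ and $O_i'$ by $UO_iU^*$ changes each side by at most $C^{|X_1|+|X_2|}(e^{-\kappa r}+e^{-\rho\ell})$. This proves \eqref{cluster}.

Since $\Psi_L$ is an eigenvector of $N$, we have $\langle e^{\pm i\varphi_x}\rangle_{\Psi_L}=0$. Apply \eqref{cluster} to $e^{i\varphi_x}$ and $e^{-i\varphi_y}$ with $x,y\in\Lambda_3$. As $|\Lambda_3|/|\Lambda|\to1$, we obtain $M(\Psi_L)\to0$.

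\smallskip
\noindent\textbf{Proof of (4).} Under the assumption, $g_x>0$ for all $x$. By Lemma \ref{reset}, \eqref{zeta} and \eqref{flip}, $\langle\mathbf 1_{\{n_x\neq r_x\}}\rangle\to0$ for each fixed $x$. The interaction $\cU_0O$ does not depend on $L$. So, by \eqref{UO} and dominated convergence,
\[
\langle O\rangle_{\Psi_L}=\sum_{Z\subset\Lambda}\langle(\cU_0O)_Z\rangle\longrightarrow\sum_Z\langle r_Z|(\cU_0O)_Z|r_Z\rangle,\qquad r_Z=(r_x)_{x\in Z}.
\]

\noindent\textbf{Proof of (3).} Let $L$ be large and $x\in\Lambda_2\setminus\{x_0\}$. Let $S_x$ be the unitary at $x$ that exchanges the two charges $m_x\pm\frac12$ and fixes all other basis vectors. Put
\[
f=U\cos\varphi_x\,\Psi_L,\qquad f'=S_x\widetilde\Psi.
\]
We have $\langle\cos\varphi_x\,S_x\rangle_{\Psi'}=\frac12$. By \eqref{Uj} and \eqref{sm1},
\[
\|U\cos\varphi_x\,U^*-\cos\varphi_x\|_\op\leq4be^{\kappa_0}\leq\tfrac18.
\]
With Proposition \ref{prod} this gives $|\langle f,f'\rangle|\geq\frac12-\frac18-4e^{-\rho\ell}\geq\frac14$.

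Next we bound the energy of $f'$. We have $S_xh_xS_x\leq h_x+2g_x$. As in \eqref{rel}, it follows that
\[
\langle S_xQ_XS_x\rangle\leq\frac1{2\delta_{|X|}}\Big(2g_x+\sum_{y\in X}u_y\Big).
\]
Hence, by Lemma \ref{reset} and \eqref{zeta},
\[
\langle f',(\widetilde H-E)f'\rangle=\langle S_x\widetilde HS_x-\widetilde H\rangle\leq2g_x+\|D\|_\kappa^*\,g_x+\Theta_x\leq3g_x+e^{-\rho\ell}.
\]
If $\chi_x$ is finite, the spectral theorem and the Cauchy--Schwarz inequality give $|\langle f,f'\rangle|^2\leq\chi_x\langle f',(\widetilde H-E)f'\rangle$. In all cases, therefore,
\[
\chi_x\geq\frac1{16\,(3g_x+e^{-\rho\ell})}.
\]
The points $\mu+\theta+x\cdot\omega$, $x\in\Lambda_2$, become equidistributed modulo $1$. So for every $s>0$,
\[
\liminf_{L\to\infty}\chi(\Psi_L)\geq\frac1{16}\int_0^1\frac{dt}{3\|t\|_\T+s}.
\]
The right side tends to infinity as $s\to0$. Finally, $\cos\varphi_x\,\Psi_L$ is orthogonal to $\Psi_L$ and has norm at most $1$. So the difference of the two lowest eigenvalues is at most $1/\chi(\Psi_L)$.

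\smallskip
\noindent\textbf{Proof of (1).} Now $\varepsilon>0$ is arbitrary. Let $e_L(\vartheta)$ be the ground state energy per site for the offsets \eqref{lin}. It is $1$-periodic in $\vartheta$. The quantity
\[
\nu_L=\frac1{|\Lambda|}\sum_{x\in\Lambda}\langle n_x-a_x\rangle_{\Psi_L}
\]
is gauge invariant. Using $\Psi_L$ as a trial state, we get
\begin{equation}\label{trial}
e_L(\vartheta+s)\leq e_L(\vartheta)-2s\nu_L+s^2,\qquad s\in\R.
\end{equation}
The choices $s=\pm1$ give $|\nu_L|\leq\frac12$. As this holds at every $\vartheta$, we have $|e_L(\vartheta+s)-e_L(\vartheta)|\leq|s|+s^2$.

Changing the offset at one site changes the lowest eigenvalue by at most $\frac14+4d\varepsilon$. Indeed, removing the bonds at that site changes it by at most $2d\varepsilon$, and an isolated rotor has lowest energy in $[0,\frac14]$. Up to a translation of the torus, the offsets for $\vartheta$ and for $\vartheta+\omega_1$ differ only on one face of $\Lambda$. Thus
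\[
\sup_\vartheta|e_L(\vartheta+\omega_1)-e_L(\vartheta)|\to0.
\]
Since $\omega_1$ is irrational and the $e_L$ are equicontinuous, $o_L=\sup e_L-\inf e_L$ tends to $0$. By \eqref{trial}, $2s\nu_L\leq o_L+s^2$ for all $s$, so $\nu_L^2\leq o_L\to0$. In the original gauge \eqref{saw}, the average of $a_x$ over $\Lambda$ tends to $\mu$ by equidistribution. Hence $\langle N\rangle_{\Psi_L}/|\Lambda|\to\mu$. \qed

\end{document}
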